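\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\cl}{cl}
\def\dd{\hbox{-}}
\newcommand{\PP}{\mathcal{P}}

\title[Coloring even-hole-free graphs]{Coloring even-hole-free graphs with no pyramid\\ or with no stable set of size four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Foley, Fraser, Ho\`ang, Holmes and LaMantia asked for the complexity of coloring $(4K_1,C_4,C_6)$-free graphs, that is, even-hole-free graphs with no stable set of size four. We solve this problem by giving a polynomial-time algorithm. The main step needs no bound on the size of stable sets: we show that (even hole, pyramid)-free graphs can be optimally colored in polynomial time, and that their chromatic number is their fractional chromatic number rounded up. To do so, we prove that such a graph has a simplicial vertex or a star cutset with an interval graph behind it. The piece behind the cutset can be replaced by a simpler one without leaving the class and without changing whether the graph is $k$-colorable. In contrast, we show that finding a minimum clique cover of an (even hole, pyramid)-free graph is \textsf{NP}-hard.
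\end{abstract}

\maketitle

\section{Introduction}

Throughout, graphs are finite and have no loops or parallel edges. An {\em $(a:b)$-coloring} of a graph $G$ gives each vertex a set of $b$ colors from $\{1,\dots,a\}$ so that adjacent vertices get disjoint sets. A $(k:1)$-coloring is an ordinary {\em $k$-coloring}. The {\em chromatic number} $\chi(G)$ is the least $k$ for which $G$ has a $k$-coloring. The {\em fractional chromatic number} $\chi_f(G)$ is the least ratio $a/b$ for which $G$ has an $(a:b)$-coloring; it is well known that this minimum is attained. A {\em hole} is an induced cycle on at least four vertices, and a graph is {\em even-hole-free} if all of its holes have odd length.

No polynomial-time algorithm is known for coloring even-hole-free graphs; see \cite{survey} for background. There is one when the number of colors is fixed, because even-hole-free graphs of bounded clique number have logarithmic treewidth \cite{XV}. When the number of colors is part of the input, polynomial-time algorithms are known for even-hole-free graphs with no diamond \cite{diamond}, with no pan \cite{pan}, or with no cap \cite{cap}, and for the blow-ups of holes called {\em rings} \cite{rings}. The last three classes contain no {\em pyramid} (see the definitions below). The class $\PP$ of all (even hole, pyramid)-free graphs was studied by Chudnovsky, Thomass\'e, Trotignon and Vu\v{s}kovi\'c \cite{CTTV}, who solved the maximum weight stable set problem in it.

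A second line of work concerns classes defined by forbidden induced subgraphs on four vertices. One of the three cases left open by Lozin and Malyshev \cite{LM} is that of $(4K_1,C_4)$-free graphs. Foley, Fraser, Ho\`ang, Holmes and LaMantia \cite{foley} singled out the problem where the two lines meet: can $(4K_1,C_4,C_6)$-free graphs be colored in polynomial time? The answer was known to be yes for graphs with no $C_5$ \cite{fraser} and for graphs that contain $C_7$ \cite{foley,koutecky}. These results rest on perfection or on bounded cliquewidth. The remaining graphs are imperfect, and Penev \cite{penev} showed that their cliquewidth is unbounded.

We prove that every $n$-vertex graph $G\in\PP$ can be optimally colored in time $O(n^5\log n)$ and satisfies $\chi(G)=\lceil\chi_f(G)\rceil$ (Theorem~\ref{thm:pyramid}). From this we deduce that all $(4K_1,C_4,C_6)$-free graphs can be optimally colored in polynomial time (Theorem~\ref{thm:4K1}), which settles the problem of \cite{foley}. The class $\PP$ also contains all even-hole-free circular-arc graphs, whereas coloring general circular-arc graphs is \textsf{NP}-hard \cite{GJMP}. We do not determine the complexity of coloring all even-hole-free graphs, or all $(4K_1,C_4)$-free graphs.

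Our plan resembles that of Abrishami, Chudnovsky, Hajebi and Spirkl \cite{VI}. They bound treewidth by replacing one side of a 2-cutset with a small marker, checking that the class is safe under this operation, and repeating until a prime graph remains. We do the same for coloring, with star cutsets in place of 2-cutsets. The difficulty is that a star cutset has exponentially many colorings. We show that, for a suitable piece behind the cutset, there is a single set of vertices that can receive the color of the center of the star, however the rest of the graph is colored. The center itself then serves as the marker. The proof uses Kempe changes, as do the contraction of even pairs \cite{FU} and the algorithm for rings \cite{rings}, which is the closest earlier result. Star cutsets in $\PP$ were first studied in \cite{CTTV}, but we need a different statement and prove it from scratch.

Section~\ref{sec:cutsets} explains how star cutsets interact with coloring. Section~\ref{sec:pyramid} treats (even hole, pyramid)-free graphs, and Section~\ref{sec:4K1} treats $(4K_1,C_4,C_6)$-free graphs. Section~\ref{sec:cover} gives the short hardness proof for clique covers.

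\subsection{Definitions}
We identify a set of vertices with the subgraph it induces. A graph {\em contains} $H$ if it has an induced subgraph isomorphic to $H$, and is {\em $H$-free} otherwise. The graph $4K_1$ has four vertices and no edges. For $X\subseteq V(G)$, we write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. We also write $N_X(v)=N(v)\cap X$. Disjoint sets are {\em complete} to each other if all edges between them are present, and {\em anticomplete} if none is. A vertex is {\em simplicial} if its neighborhood is a clique. A graph is {\em chordal} if it has no hole.

All paths are induced. The {\em length} $|P|$ of a path or hole $P$ is its number of edges, and the {\em interior} of a path consists of its vertices other than its ends. The following graphs each consist of three paths, with no common vertices and no further edges except those mentioned.
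\begin{itemize}
\item In a {\em theta}, the paths have the same two ends and each has length at least two.
\item In a {\em prism}, the paths join the vertices of one triangle to those of another, disjoint, triangle.
\item In a {\em pyramid}, the paths join one vertex, the {\em apex}, to the three vertices of a triangle. Each has length at least one, and at most one has length exactly one.
\end{itemize}
In each case any two of the paths form a hole. Two of the paths have the same parity, so every theta and every prism contains an even hole. We often use that, in a $C_4$-free graph, two vertices with two non-adjacent common neighbors are adjacent.

\section{Star cutsets and coloring}\label{sec:cutsets}

This section introduces our replacement operation, which is valid in all even-hole-free graphs. A {\em pocket} of $G$ is a pair $(x,C)$ where $x\in V(G)$ and $C$ is a component of $G\setminus N[x]$. Thus $N(C)\subseteq N(x)$. A pocket is {\em smallest} if $C$ has the fewest vertices among all pockets of $G$. It is {\em thin} if the maximal cliques of the graph $N[C]$ can be ordered as $K_1,\dots,K_m$ so that
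\begin{itemize}
\item each $v\in N[C]$ lies in consecutive cliques, say $K_{\ell(v)},\dots,K_{r(v)}$; and
\item $\ell(v)<r(v)$ for every $v\in C$.
\end{itemize}
Two vertices of $N[C]$ are then adjacent exactly when their intervals $[\ell,r]$ meet.

Fix a thin pocket $(x,C)$. List $C$ as $v_1,\dots,v_c$ in non-decreasing order of $\ell$, breaking ties by putting larger $r$ first. Let
\[
F_i=\{v_i,\dots,v_c\},\qquad E_i=N[C]\setminus F_i,\qquad A_i=N(v_i)\cap E_i .
\]

We assign a number $q_i$ to $v_i$ as follows. Start with $a_0=v_i$. As long as $a_j\in C$, choose $a_{j+1}\in N[C]$ with $r(a_{j+1})=\ell(a_j)$. This is possible because $\ell(a_j)<m$ and no maximal clique is contained in the next one. The values $r(a_j)$ strictly decrease, so the process stops at a vertex of $N(C)$. Since $r(a_{j+2})=\ell(a_{j+1})<\ell(a_j)$, the chosen vertices form a path. Call it the {\em back path} of $v_i$, and let $q_i$ be its length.

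\begin{lemma}\label{lem:parity}
Let $(x,C)$ be a thin pocket of an even-hole-free graph, and let $1\le i\le c$.
\begin{enumerate}[(i)]
\item If $P$ is a path of length at least two from $v_i$ to $E_i$ with interior in $F_i$, then $P$ ends in $N(C)$ and $|P|+q_i$ is odd.
\item If $q_i$ is odd, then $A_i$ is a clique.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $v=v_i$. Call a path from $v$ to $N(C)$ {\em forward} if its interior is in $C$ and all its vertices $u\ne v$ satisfy $\ell(u)>\ell(v)$. All vertices $u\ne v$ of the back path satisfy $r(u)\le\ell(v)$. So a forward path $P$, the back path and $x$ together form a hole, and therefore $|P|+q_i$ is odd.

For (i), we show that $P$ is forward. Let $u$ be its second vertex. If $\ell(u)=\ell(v)$, then $r(u)\le r(v)$ by the choice of the order, and so the third vertex of $P$ is adjacent to $v$, a contradiction. Thus $\ell(u)>\ell(v)$. Each later vertex $w$ of $P$ has a neighbor in $F_i$, so $r(w)\ge\ell(v)$. As $w$ is non-adjacent to $v$, we get $\ell(w)>r(v)$. In particular, the last vertex of $P$ is not among $v_1,\dots,v_{i-1}$, so it lies in $N(C)$.

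For (ii), no forward path has length one, so every vertex $u\in A_i\cap N(C)$ has $\ell(u)\le\ell(v)$. The same holds for $u\in A_i\cap C$ by the choice of the order. Hence $A_i\subseteq K_{\ell(v)}$.
\end{proof}

Given an integer $k\ge1$, we build a stable set $S\subseteq C$ by considering $v_1,\dots,v_c$ in turn. We put $v_i$ in $S$ if and only if
\begin{itemize}
\item no neighbor of $v_i$ has been put in $S$; and
\item $q_i$ is even or $|A_i|\ge k-1$.
\end{itemize}
The next lemma says that $S$ can always be colored like $x$.

\begin{lemma}\label{lem:kempe}
Let $(x,C)$ be a thin pocket of an even-hole-free graph $G$, and let $b\ge1$. Every $(kb:b)$-coloring of $G$ can be changed on $C$ to give a $(kb:b)$-coloring $\varphi$ such that $\varphi(v)=\varphi(x)$ for all $v\in S$, and $\varphi(v)\cap\varphi(x)=\emptyset$ for all $v\in C\setminus S$.
\end{lemma}
\begin{proof}
Let $X$ be the set of colors of $x$. Suppose that the current coloring $\varphi$ is as required on $v_1,\dots,v_{i-1}$. We correct it at $v=v_i$, changing only colors in $F_i$. If $v$ has a neighbor in $S\cap E_i$, there is nothing to do. So assume that it has none. Then no color of $X$ appears on $A_i\cup N(C)$.

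Let $\alpha\in X$ and $\beta\notin X$ be colors, exactly one of which is in $\varphi(v)$. Consider the subgraph induced by the vertices that have exactly one of $\alpha,\beta$, and let $D$ be its component containing $v$. Exchanging $\alpha$ and $\beta$ on $D$ gives another $(kb:b)$-coloring. We may make this exchange if $D\subseteq F_i$. If $D\not\subseteq F_i$, then $D$ contains a path $P$ from $v$ to $E_i$ with interior in $F_i$. By Lemma~\ref{lem:parity}(i), $P$ ends in $A_i\cup N(C)$, so its last vertex has color $\beta$. The two colors alternate along $P$. Hence $|P|$ is even if and only if $\beta\in\varphi(v)$.

Suppose first that $q_i$ is even, so $v\in S$. If $\varphi(v)\ne X$, choose $\alpha\in X\setminus\varphi(v)$ and $\beta\in\varphi(v)\setminus X$. A path $P$ as above would have even length, contrary to Lemma~\ref{lem:parity}(i). So we may make the exchange, and it increases $|\varphi(v)\cap X|$. Repeat until $\varphi(v)=X$.

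Suppose now that $q_i$ is odd, so $A_i$ is a clique. If $|A_i|\ge k-1$, then $v\in S$. In this case $A_i$ uses all $(k-1)b$ colors outside $X$, so $\varphi(v)=X$ already. If $|A_i|\le k-2$, then $v\notin S$. Suppose that $\alpha\in\varphi(v)\cap X$. At most $(k-2)b+(b-1)$ colors outside $X$ appear on $A_i\cup\{v\}$, so we can choose $\beta\notin X$ that does not. A path $P$ as above would have odd length. Length one is excluded by the choice of $\beta$, and greater odd lengths by Lemma~\ref{lem:parity}(i). So we may make the exchange, and it decreases $|\varphi(v)\cap X|$. Repeat until $\varphi(v)\cap X=\emptyset$.
\end{proof}

The {\em $k$-closure} $\cl_k(x,C)$ is the graph obtained from $G$ by deleting $S$ and making $x$ complete to $C\setminus S$. It does not depend on $b$.

\begin{lemma}\label{lem:closure}
Let $(x,C)$ be a thin pocket of an even-hole-free graph $G$, and let $k,b\ge1$. Then $G$ has a $(kb:b)$-coloring if and only if $\cl_k(x,C)$ has one.
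\end{lemma}
\begin{proof}
The forward implication follows from Lemma~\ref{lem:kempe}. Conversely, $S\cup\{x\}$ is stable in $G$, and every vertex of $N(S)$ is adjacent to $x$ in $\cl_k(x,C)$. So a coloring of $\cl_k(x,C)$ extends to $G$ by giving each vertex of $S$ the colors of $x$.
\end{proof}

In analogy with the 2-cutset-safe classes of \cite{VI}, call a class $\mathcal F$ of even-hole-free graphs {\em pocket-safe} if it is closed under taking induced subgraphs and under taking $k$-closures of thin pockets, for all $k$. We can now prove the general result that we will apply.

\begin{theorem}\label{thm:general}
Let $\mathcal F$ be a pocket-safe class. Suppose that in every graph of $\mathcal F$ with no simplicial vertex, every smallest pocket is thin. Then every $n$-vertex graph $G\in\mathcal F$ satisfies $\chi(G)=\lceil\chi_f(G)\rceil$ and can be optimally colored in time $O(n^5\log n)$.
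\end{theorem}
\begin{proof}
Fix $k\geq 1$. Starting from $G$, repeat the following while the current graph has a vertex.
\begin{itemize}
\item If there is a simplicial vertex of degree at least $k$, stop and reject.
\item Otherwise, if there is a simplicial vertex, delete it.
\item Otherwise the graph is not complete, so it has a pocket. Take a smallest pocket $(x,C)$ and pass to $\cl_k(x,C)$.
\end{itemize}
All graphs encountered are in $\mathcal F$. For every $b$, each step preserves the existence of a $(kb:b)$-coloring in both directions. This is clear for the deletion of a vertex of degree less than $k$, and is Lemma~\ref{lem:closure} for closures. If we reject, the current graph has a clique of size $k+1$, so $G$ has no $(kb:b)$-coloring for any $b$, and $\chi_f(G)>k$. If we reach the null graph, undoing the steps gives a $k$-coloring of $G$. It follows that $\chi(G)=\lceil\chi_f(G)\rceil$.

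Each step decreases the number of vertices plus the number of non-adjacent pairs, so there are $O(n^2)$ steps. A simplicial vertex or a smallest pocket is found in time $O(n^3)$. The order $K_1,\dots,K_m$ is found in time $O(n^2)$ by interval graph recognition \cite{BL}, and the closure is then computed in time $O(n^3)$. Binary search on $k$ gives the stated bound.
\end{proof}

\section{(Even hole, pyramid)-free graphs}\label{sec:pyramid}

Our goal here is to check the hypotheses of Theorem~\ref{thm:general} for $\PP$. Safety is immediate.

\begin{lemma}\label{lem:safe}
The class $\PP$ is pocket-safe.
\end{lemma}
\begin{proof}
Let $G\in\PP$, and suppose that $\cl_k(x,C)$ contains an even hole or a pyramid $H$. Since $H$ is not an induced subgraph of $G$, it contains $x$ and some $u\in C\setminus S$. Any two vertices of $H$ lie in a common hole. This is impossible for $u$ and $x$, because $N[u]\subseteq N[x]$ in $\cl_k(x,C)$.
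\end{proof}

We continue with three lemmas of a standard kind about attachments to holes; compare \cite{CTTV}. If $w$ is a vertex outside a hole $H$ with at least two neighbors in $H$, these neighbors divide $H$ into arcs, called {\em $w$-sectors}. We call $w$ a {\em cap} of $H$ if $N_H(w)$ consists of two adjacent vertices.

\begin{lemma}\label{lem:trace}
Let $H$ be a hole of an even-hole-free graph, and let $w\notin H$ have a neighbor in $H$. Then $w$ is a cap of $H$ or has an odd number of neighbors in $H$.
\end{lemma}
\begin{proof}
Suppose that $w$ has at least two neighbors in $H$ and is not a cap. Every $w$-sector forms a triangle or a hole with $w$, so it has odd length. Since $H$ is odd, the number of sectors is odd.
\end{proof}

\begin{lemma}\label{lem:ear}
Let $H$ be a hole of $G\in\PP$. Let $P$ be a path disjoint from $H$, with distinct ends $w,s$ and with interior anticomplete to $H$. Suppose that $N_H(w)$ and $N_H(s)$ are non-empty and disjoint, and that $N_H(w)$ is a clique. Then $w$ and $s$ each have exactly one neighbor in $H$, and these two neighbors are adjacent.
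\end{lemma}
\begin{proof}
Suppose that $N_H(s)$ is not a clique. Then the $s$-sector containing $N_H(w)$ has non-adjacent ends. Together with $P$, it forms a theta if $|N_H(w)|=1$, and a pyramid with apex $s$ if $|N_H(w)|=2$. So $N_H(s)$ is a clique. Now $H\cup P$ is a prism if both $w$ and $s$ are caps, and a pyramid if exactly one of them is. Thus each has a single neighbor in $H$. These neighbors are adjacent, since $H\cup P$ is not a theta.
\end{proof}

\begin{lemma}\label{lem:common}
Let $H$ be a hole of $G\in\PP$, and let $u,v\notin H$ be adjacent vertices that both have neighbors in $H$. Then $u$ and $v$ have a common neighbor in $H$.
\end{lemma}
\begin{proof}
Suppose not. The vertices of $N_H(u)\cup N_H(v)$ divide $H$ into arcs. Call an arc {\em mixed} if one end is adjacent to $u$ and the other to $v$. The number of mixed arcs is even. The ends of a mixed arc are non-adjacent, since $G$ is $C_4$-free. So a mixed arc forms a hole with $u$ and $v$, and has even length. Every other arc forms a triangle or a hole with one of $u,v$, and has odd length. Since $H$ is odd, the number $|N_H(u)|+|N_H(v)|$ of arcs is odd. By Lemma~\ref{lem:trace}, one of $u,v$ is a cap. The path $u\dd v$ now contradicts Lemma~\ref{lem:ear}.
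\end{proof}

The next lemma separates a cap from its hole. Let $x$ be a cap of a hole $H$, and let $y\in N_H(x)$. A {\em $y$-escape} is a path $P$ disjoint from $H$, with ends $x$ and $s$, such that $P\setminus\{x\}$ is anticomplete to $y$, and $s$ is the unique vertex of $P$ with a neighbor in $H\setminus N(x)$.

\begin{lemma}\label{lem:cap}
Let $H$ be a hole of $G\in\PP$, and let $x$ be a cap of $H$ with $N_H(x)=\{y,y'\}$. Then there cannot be both a $y$-escape and a $y'$-escape.
\end{lemma}
\begin{proof}
Suppose that there are a $y$-escape $P$, ending at $s$, and a $y'$-escape $P'$, ending at $s'$. Keeping $x,y,y'$ fixed, choose $H,P,P'$ so that their union has as few vertices as possible. Write $H=y\dd p_1\dd\cdots\dd p_t\dd y'\dd y$, where $t\ge3$ is odd. Let $j$ be minimum such that $s$ is adjacent to $p_j$, and let $j'$ be maximum such that $s'$ is adjacent to $p_{j'}$.

\smallskip
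\noindent(1) {\em Either $j=t$ or $s$ is adjacent to $y'$; and $j\ge2$. Symmetrically, either $j'=1$ or $s'$ is adjacent to $y$; and $j'\le t-1$.}
\smallskip

Let $w$ be the last vertex of $P$ adjacent to $y'$, possibly $w=x$. If $w\ne s$, then Lemma~\ref{lem:ear}, applied to the subpath from $w$ to $s$, gives $N_H(s)=\{p_t\}$. If $w=s$, then $j\neq 1$, for otherwise $s\dd p_1\dd y\dd y'\dd s$ is a hole. This proves (1).

\smallskip
\noindent(2) {\em If $j<t$, then $s$ is adjacent to $x$. Symmetrically, if $j'>1$, then $s'$ is adjacent to $x$.}
\smallskip

Suppose that $j<t$ and $s$ is non-adjacent to $x$. By (1), $H^*=y\dd p_1\dd\cdots\dd p_j\dd s\dd y'\dd y$ is a hole with cap $x$, and $P\setminus\{s\}$ is a $y$-escape for $H^*$. Let $B=P'\cup\{p_{j+1},\dots,p_{t-1}\}$. The only neighbor of $y'$ in $B$ is $x$, so $s\notin B$, and $B$ is disjoint from $H^*$. Since $j'\le t-1$, there is a path in $B$ from $x$ to a vertex with a neighbor in $H^*\setminus\{y,y'\}$. A shortest such path is a $y'$-escape for $H^*$. We have used no new vertex and have omitted $p_t$, a contradiction. This proves (2).

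\smallskip
Consider the holes
\[
H_1=P\cup\{y,p_1,\dots,p_j\}\qquad\text{and}\qquad H_1'=P'\cup\{p_{j'},\dots,p_t,y'\}.
\]
Their lengths are $|P|+j+2$ and $|P'|+t-j'+3$.

\smallskip
\noindent(3) {\em We have $j'<j$.}
\smallskip

Suppose that $j\le j'$. By (1), $2\le j\le j'\le t-1$. So $s$ is adjacent to $x$ and $y'$, and $s'$ is adjacent to $x$ and $y$. Since $G$ is $C_4$-free, $s$ and $s'$ are non-adjacent and have no common neighbor among $p_1,\dots,p_t$. As $|P|=|P'|=1$ and $H_1,H_1'$ are odd, both $j$ and $j'$ are even. Hence $j'\ge j+2$.

Suppose that $s'$ has no neighbor among $p_1,\dots,p_j$. Then $N_{H_1}(s')=\{x,y\}$. The connected set $\{p_{j+1},\dots,p_{j'}\}$ is anticomplete to $\{x,y\}$, and contains a neighbor of $s'$ and a neighbor of $p_j$. A shortest path from $s'$ through this set to a vertex of it with a neighbor in $H_1$ contradicts Lemma~\ref{lem:ear}. So there is a path from $s$ to $s'$ with interior in $\{p_1,\dots,p_j\}$. By symmetry, there is one with interior in $\{p_{j'},\dots,p_t\}$. With $s\dd x\dd s'$ they form a theta. This proves (3).

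\smallskip
Let $Q=p_{j'}\dd\cdots\dd p_j$, and note that $s\ne s'$ by (3). Suppose that $(P\cup P')\setminus\{x\}$ contains a path from $s$ to $s'$. This path forms a hole with $Q$. By (1), both $y$ and $y'$ have neighbors in this hole. They have no common neighbor in it, contrary to Lemma~\ref{lem:common}. So $P\setminus\{x\}$ and $P'\setminus\{x\}$ are disjoint and anticomplete. Then $H_2=P\cup P'\cup Q$ is a hole of length $|P|+|P'|+j-j'+2$, and
\[
|H_1|+|H_1'|=|H_2|+|H|+1.
\]
This is impossible, because all four holes are odd.
\end{proof}

With these tools, we can describe the smallest pockets.

\begin{lemma}\label{lem:chordal}
If $(x,C)$ is a smallest pocket of $G\in\PP$, then $N[C]$ is chordal.
\end{lemma}
\begin{proof}
Write $B=N(C)$. We use the minimality of $C$ only through the following statement.

\smallskip
\noindent(1) {\em Let $y\in N[C]$ and $u\in C\setminus N[y]$. Then there is a path from $u$ to $B$ in $N[C]\setminus N[y]$.}
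\smallskip

Otherwise the component of $G\setminus N[y]$ containing $u$ is a subset of $C$. It is a proper subset because $N[y]$ meets $C$, a contradiction. This proves (1).

\smallskip
\noindent(2) {\em No hole of $N[C]$ meets $B$ in exactly two vertices that are adjacent.}
\smallskip

Suppose that $H$ is such a hole, with $H\cap B=\{y,y'\}$. Then $x$ is a cap of $H$. By (1), there is a path from $H\setminus N[y]$ to $B$ that avoids $N[y]$. Since $x$ is complete to $B$, this path together with $x$ contains a $y$-escape. In the same way we find a $y'$-escape, contrary to Lemma~\ref{lem:cap}. This proves (2).

\smallskip
\noindent(3) {\em No hole of $N[C]$ has at most one vertex in $B$.}
\smallskip

Suppose otherwise. For this claim we work in the graph $N[C]\cup\{x\}$. Given a connected set $D$ containing $x$, call a hole {\em remote} if it is disjoint from $D$ and has at most one vertex in $N(D)$. There is a remote hole for $D=\{x\}$. Choose $D$ maximal such that there is a remote hole, and let $W=N(D)$. By maximality,
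\begin{equation}\label{eq:max}
|H\cap(W\cup N(w))|\ge2\quad\text{for every remote hole $H$ and every $w\in W\setminus H$}.\tag{$*$}
\end{equation}
Since $B\subseteq N[D]$, statement (1) has the following consequence. If $y\in N[C]$ and $u\notin N[D]\cup N[y]$, there is a path from $u$ to $W$ that avoids $N[y]$ and has only its last vertex in $N[D]$. Call this a {\em $y$-exit} from $u$.

Assume first that no remote hole meets $W$, and let $H$ be a remote hole. By \eqref{eq:max}, every $w\in W$ has at least two neighbors in $H$. If $w$ is neither a cap nor complete to $H$, then some $w$-sector forms a remote hole with $w$, a contradiction. Any two caps in $W$ are joined by a path with interior in $D$, so by Lemma~\ref{lem:ear} they have a common neighbor in $H$. Pairwise intersecting edges of a hole have a common end. Thus some $y\in H$ is complete to $W$. But then there is no $y$-exit from $H\setminus N[y]$, a contradiction.

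So there is a remote hole $H$ with $H\cap W=\{z\}$. Let $a,b$ be the neighbors of $z$ in $H$. Let $w\in W\setminus N[z]$. By \eqref{eq:max}, $w$ has a neighbor in $H$. Take a path from $z$ to $w$ with interior in $D$, delete $z$ from it, and apply Lemma~\ref{lem:ear}. This shows that $N_H(w)$ is $\{a\}$ or $\{b\}$, for every $w\in W\setminus N[z]$.

Let $P$ be a $z$-exit from a vertex of $H\setminus N[z]$, and let $w\in W$ be its last vertex. By symmetry, we may assume that $N_H(w)=\{a\}$. Let $P'$ be an $a$-exit from a vertex of $H\setminus N[a]$, with last vertex $w'\in W$. Either $w'$ is adjacent to $z$, or $N_H(w')=\{b\}$. Let $R$ be a path from $w$ to $w'$ with interior in $D$. In the first case, $w$ and $w'$ are non-adjacent, for otherwise $w\dd a\dd z\dd w'\dd w$ is a hole. In the second case, Lemma~\ref{lem:ear} shows that $z$ has a neighbor in the interior of $R$. So in both cases $w,w'$ are non-adjacent and $z$ has a neighbor in $R$.

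The set $(H\setminus\{a,z\})\cup P\cup P'$ contains a path $R'$ from $w$ to $w'$. Its interior is disjoint from $N[D]$, so $R\cup R'$ is a hole. The adjacent vertices $a,z$ lie outside this hole and both have neighbors in it. However, $a$ has no neighbor in $D\cup P'$, and $z$ has no neighbor in $P$, and $a,z$ have no common neighbor in $H$. This contradicts Lemma~\ref{lem:common} and proves (3).

\smallskip
For $a\in B$, the set $N_C(a)$ is connected. Otherwise a shortest path in $C$ between two of its components forms a hole with $a$, contrary to (3). Also, any two adjacent vertices $a,a'\in B$ have a common neighbor in $C$. Otherwise a shortest path in $C$ from $N_C(a)$ to $N_C(a')$ forms a hole with $a$ and $a'$, contrary to (2).

Now suppose that $N[C]$ has a hole, and choose one, $H$, with the fewest vertices in $B$. By (2) and (3), there are non-adjacent $a,b\in H\cap B$. Each neighbor of $a$ in $H$ lies in $N_C(a)$ or has a neighbor there. So the set $Z=(H\setminus\{a,b\})\cup N_C(a)$ is connected. Since $x$ is adjacent to $a$ and $b$, and $G$ is $C_4$-free, $b$ has no neighbor in $N_C(a)$. Hence the only neighbors of $b$ in $Z$ are its two neighbors in $H$. A path in $Z$ between them forms a hole with $b$, and this hole has fewer vertices in $B$ than $H$ does, a contradiction.
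\end{proof}

We need the following classical description of chordal graphs.

\begin{lemma}[\cite{gavril}]\label{lem:tree}
For every chordal graph there is a tree whose nodes are its maximal cliques, such that for each vertex $v$ the cliques containing $v$ form a subtree.
\end{lemma}

\begin{lemma}\label{lem:thin}
If $G\in\PP$ has no simplicial vertex, then every smallest pocket $(x,C)$ of $G$ is thin.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:chordal}, the graph $N[C]$ has a tree $T$ as in Lemma~\ref{lem:tree}. No vertex of $C$ is simplicial in $N[C]$, so each lies in at least two maximal cliques. It remains to show that $T$ is a path.

Suppose that $T$ has three leaves. Each leaf contains a vertex that lies in no other maximal clique. This gives pairwise non-adjacent vertices $u_1,u_2,u_3\in N(C)$ that are simplicial in $N[C]$. Let $P$ be a path from $u_1$ to $u_2$ with interior in $C$, and let $H$ be the hole $P\cup\{x\}$. The neighbors of $u_3$ in $P$ form a clique in the interior of $P$. If there are one or two of them, then $H\cup\{u_3\}$ is a theta or a pyramid, respectively. So $N_H(u_3)=\{x\}$.

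Take a shortest path in $C\cup\{u_3\}$ from $u_3$ to a vertex $s\in C$ with a neighbor in $H$. This path is disjoint from $H$. By Lemma~\ref{lem:ear}, we may assume that $N_H(s)=\{u_1\}$. But $u_1$ is simplicial in $N[C]$, so $s$ is also adjacent to the neighbor of $u_1$ in $P$, a contradiction.
\end{proof}

Lemmas~\ref{lem:safe} and~\ref{lem:thin} are the hypotheses of Theorem~\ref{thm:general}, so we obtain our first main result.

\begin{theorem}\label{thm:pyramid}
Every (even hole, pyramid)-free graph $G$ on $n$ vertices satisfies $\chi(G)=\lceil\chi_f(G)\rceil$ and can be optimally colored in time $O(n^5\log n)$.
\end{theorem}

Pyramids are a real obstacle to this method. Consider the pyramid with paths $x\dd m_i\dd t_i$ for $i=1,2,3$, and its pocket $(x,\{t_1,t_2,t_3\})$. Give color $3$ to $x$, color $2$ to $m_i$, and color $1$ to the other two neighbors of $x$. This extends to a $3$-coloring, and $t_i$ gets color $1$ in every extension. Since $i$ is arbitrary, no single set $S$ has the property in Lemma~\ref{lem:kempe}.

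\section{$(4K_1,C_4,C_6)$-free graphs}\label{sec:4K1}

We now turn to the problem of \cite{foley}. In a $(4K_1,C_4,C_6)$-free graph, every hole has length five or seven. After Theorem~\ref{thm:pyramid}, we only have to handle graphs that contain a pyramid. For these we use cliquewidth, whose definition can be found in \cite{OS}, and two known results.

\begin{lemma}[\cite{foley}; see also \cite{koutecky}]\label{lem:C7}
The $(4K_1,C_4,C_6)$-free graphs that contain $C_7$ can be optimally colored in polynomial time.
\end{lemma}

\begin{lemma}[\cite{KR,OS}]\label{lem:cw}
For every fixed $c$, graphs of cliquewidth at most $c$ can be optimally colored in polynomial time.
\end{lemma}

The remaining graphs have a simple structure.

\begin{lemma}\label{lem:nine}
Let $G$ be a $(4K_1,C_4,C_6,C_7)$-free graph that contains a pyramid and has no simplicial vertex. Then $V(G)$ can be partitioned into nine possibly empty cliques such that, with at most one exception, every pair of them is complete or anticomplete. Moreover, $G$ has cliquewidth at most $10$.
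\end{lemma}
\begin{proof}
All holes of $G$ have length five, so all three paths of the pyramid have length two. Call the pyramid $\Sigma$, and its paths $x\dd m_i\dd t_i$ for $i=1,2,3$. Throughout, $\{i,j,k\}=\{1,2,3\}$. We specify a hole by listing its vertices in cyclic order.

Let $v\notin\Sigma$. Since $G$ is $C_4$-free, the neighbors of $v$ in any hole of $\Sigma$ form a path on at most three vertices (possibly empty) or the whole hole. Since $G$ is $4K_1$-free, $v$ has a neighbor among $m_1,m_2,m_3$.

If $v$ is adjacent to all three, then it is adjacent to $x$ and to all or none of $t_1,t_2,t_3$. If $v$ is adjacent to $m_i,m_j$ but not to $m_k$, then it is adjacent to $x$, non-adjacent to $t_k$, and adjacent to both or neither of $t_i,t_j$. Suppose that $m_i$ is its only neighbor among the three. Then $v$ is adjacent to $t_i$, since $\{v,t_i,m_j,m_k\}$ is not stable. If $v$ is also adjacent to $t_j$, then it is non-adjacent to $x$, and it is adjacent to $t_k$ because $(x,m_i,v,t_j,t_k,m_k)$ is not a hole. So $V(G)$ is partitioned into the following sets, where $v$ ranges over the vertices outside $\Sigma$:
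\begin{itemize}
\item $Z$ consists of $x$ and all $v$ adjacent to $x$, to at least two of $m_1,m_2,m_3$, and to none of $t_1,t_2,t_3$;
\item $M_i$ consists of $m_i$ and all $v$ with $N_\Sigma(v)\setminus\{x\}=\{m_i,t_i\}$;
\item $T_i$ consists of $t_i$ and all $v$ with $N_\Sigma(v)=\{m_i,t_1,t_2,t_3\}$;
\item $Y_k$ consists of all $v$ with $N_\Sigma(v)=\{x,m_i,m_j,t_i,t_j\}$; and
\item $U$ consists of all $v$ complete to $\Sigma$.
\end{itemize}
Let $T=T_1\cup T_2\cup T_3$ and $Y=Y_1\cup Y_2\cup Y_3$. In (1)--(4), the pairs that involve a vertex of $\Sigma$ behave as claimed by definition, so we only consider vertices outside $\Sigma$.

\smallskip
\noindent(1) {\em $M_i$ is anticomplete to $M_j\cup T_j$, and $Z$ is anticomplete to $T$.}
\smallskip

Let $u\in M_i$. A neighbor $v\in M_j$ of $u$ gives the hole $(u,t_i,t_j,v)$. A neighbor $v\in T_j$ gives the hole $(x,u,v,m_j)$ if $u$ is adjacent to $x$, and $(x,m_i,u,v,t_k,m_k)$ if not. If $z\in Z$ is adjacent to $v\in T_i$, choose $j\ne i$ with $z$ adjacent to $m_j$; then $(z,m_j,t_j,v)$ is a hole. All these holes are even, and (1) follows.

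\smallskip
\noindent(2) {\em $M_i\cup T_i$ and $T$ are cliques.}
\smallskip

The first set is anticomplete to $\{m_j,m_k\}$, and $G$ is $4K_1$-free. Non-adjacent vertices $u\in T_i$ and $v\in T_j$ would give the hole $(x,m_i,u,t_k,v,m_j)$. This proves (2).

\smallskip
\noindent(3) {\em At most one of $Y_1,Y_2,Y_3$ is non-empty, and $Z\cup Y\cup U$ is a clique.}
\smallskip

Vertices $u\in Y_k$ and $v\in Y_j$ would be adjacent, as both are adjacent to $x$ and $t_i$. Then $(u,t_j,t_k,v)$ would be a hole. This gives the first statement. Now let $u,v\in Z\cup Y\cup U$ be non-adjacent. They have at most one common neighbor among $m_1,m_2,m_3$. So, among these three vertices, we may assume that $u$ is adjacent exactly to $m_i,m_j$, and $v$ exactly to $m_i,m_k$. By the first statement we may assume that $v\in Z$. If $u\in Z$, then $(u,m_j,t_j,t_k,m_k,v,m_i)$ is a hole of length seven. If $u\in Y$, then $(u,t_j,t_k,m_k,v,m_i)$ is a hole of length six. This proves (3).

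\smallskip
From now on assume that $Y=Y_3$. Put $L_1=L_2=U\cup Y$ and $L_3=U$.

\smallskip
\noindent(4) {\em $L_i$ is complete to $T_i$, and $Y$ is anticomplete to $M_3\cup T_3$.}
\smallskip

A vertex of $L_i$ and a vertex of $T_i$ are both adjacent to $m_i$ and to $t_j$ for some $j\ne i$, so they are adjacent. Let $y\in Y$. A neighbor $v\in T_3$ of $y$ gives the hole $(x,y,v,m_3)$, and a neighbor $v\in M_3$ gives the hole $(y,v,t_3,t_1)$. This proves (4).

\smallskip
\noindent(5) {\em $L_i$ is complete to $M_i$.}
\smallskip

If $u\in M_i$ has a neighbor $z\in Z$, then $u$ is complete to $L_i$, since $z$ and $t_i$ are non-adjacent and complete to $L_i$. Suppose that some $u\in M_i$ has no neighbor in $Z$, and choose such a vertex with the fewest neighbors in $L_i$. Since $M_i$ and $L_i$ are cliques and $G$ is $C_4$-free, the neighborhoods in $L_i$ of the vertices of $M_i$ are linearly ordered by inclusion. So $M_i$ is complete to $N(u)\cap L_i$. By (1) and (4), $N(u)\subseteq M_i\cup T_i\cup L_i$. By (2)--(4), $u$ is simplicial, a contradiction. This proves (5).

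\smallskip
\noindent(6) {\em $Z$ is complete to at least two of $M_1,M_2,M_3$.}
\smallskip

Suppose that $z\in Z$ is non-adjacent to $u\in M_i$, and $z'\in Z$ is non-adjacent to $u'\in M_j$. Since $\{z,u,u',t_k\}$ is not stable, $z$ is adjacent to $u'$. Likewise $z'$ is adjacent to $u$. Then $(z,u',t_j,t_i,u,z')$ is a hole of length six. This proves (6).

\smallskip
So the nine cliques $Z,M_1,M_2,M_3,T_1,T_2,T_3,Y,U$ are as required, the only possible exception being one pair $(Z,M_i)$. Since $G$ is $C_4$-free, the neighborhoods in $M_i$ of the vertices of $Z$ are linearly ordered by inclusion. Hence we can order $V(G)$ so that $z\in Z$ is adjacent to $u\in M_i$ exactly when $z$ comes after $u$. Build $G$ in this order, using one label for each clique. Each new vertex is created with a tenth label, joined to the appropriate label classes, and then given the label of its clique. Thus $G$ has cliquewidth at most $10$.
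\end{proof}

Our second main result follows.

\begin{theorem}\label{thm:4K1}
The $(4K_1,C_4,C_6)$-free graphs can be optimally colored in polynomial time.
\end{theorem}
\begin{proof}
If $v$ is simplicial in $G$, then an optimal coloring of $G\setminus\{v\}$ extends greedily to an optimal coloring of $G$. So we may assume that $G$ has no simplicial vertex. By examining all sets of seven vertices, we test whether $G$ contains $C_7$, and whether it contains the pyramid whose paths all have length two. If $G$ contains $C_7$, apply Lemma~\ref{lem:C7}. If not, but $G$ contains this pyramid, apply Lemmas~\ref{lem:nine} and~\ref{lem:cw}. In the remaining case all holes have length five, so $G$ contains no pyramid at all, and Theorem~\ref{thm:pyramid} applies.
\end{proof}

Together with \cite{fraser}, this reduces the coloring of $(4K_1,C_4)$-free graphs to the case of graphs that contain both $C_5$ and $C_6$.

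\section{Clique covers}\label{sec:cover}

In $\PP$, one can find in polynomial time a maximum clique \cite{survey}, a maximum stable set \cite{CTTV}, and now an optimal coloring. We end by showing that partitioning into cliques behaves differently. The argument is short, but we have not found it in the literature.

\begin{theorem}
Given $G\in\PP$ and an integer $k$, it is \textsf{NP}-complete to decide whether $V(G)$ can be partitioned into at most $k$ cliques.
\end{theorem}
\begin{proof}
Membership in \textsf{NP} is clear. Take a formula in conjunctive normal form with variables $x_1,\dots,x_n$, in which no clause contains both a variable and its negation. Let $K$ be a clique with one vertex for each clause. For each $i$, add a path $a_i\dd b_i\dd c_i$, join $a_i$ to the clauses containing $x_i$, and join $c_i$ to the clauses containing $\neg x_i$. Call the resulting graph $G$.

Holes and pyramids cannot be disconnected by deleting a clique, so each lies in $K\cup\{a_i,b_i,c_i\}$ for some $i$. A hole in this set consists of $a_i,b_i,c_i$ and two vertices of $K$, because $a_i$ and $c_i$ have no common neighbor in $K$. So it has length five. Also, the three holes of a pyramid have only the apex in common, so there is no pyramid. Thus $G\in\PP$.

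The $2n$ vertices $a_i,c_i$ form a stable set. So in a partition into at most $2n$ cliques, each clique contains exactly one of them. For each $i$, one of $a_i,c_i$ shares its clique with $b_i$, and this clique contains no clause. The clique of the other one may contain any set of clauses in which the corresponding literal occurs. Hence such a partition exists if and only if the formula is satisfiable.
\end{proof}

\end{document}
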